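\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\ph}[1]{\varphi^{(#1)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Multistep homology for arbitrary steps]{The multistep homology of the simplex for arbitrary steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multistep boundary map sends a finite set to the sum of its subsets of a given smaller size. We describe the homology of these maps as a module for the symmetric group, for all step lengths and in every prime characteristic. For two-power steps in characteristic two, and for their analogues in odd characteristic, the homology is a multiplicity-free direct sum of explicit indecomposable sections of Young modules. For the other steps it has an explicit submodule whose quotient is filtered by Specht modules. We also determine when the sequences are exact and when they are split exact. This solves a problem and proves three conjectures of Wildon.
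\end{abstract}

\section{Introduction}

Let $\F$ be a field of prime characteristic $p$ and let $n \ge 1$. For an integer $k$, write $\F\Omega_k$ for the permutation module of the symmetric group $S_n$ on the set $\Omega_k$ of $k$-subsets of $\{1,\ldots,n\}$. For $t \ge 0$, the \emph{multistep boundary map} $\ph{t}_k : \F\Omega_k \to \F\Omega_{k-t}$ sends each $k$-subset to the sum of its subsets of size $k-t$. We write maps on the left and often omit the subscript. Counting intermediate subsets gives
\begin{equation}\label{eq:comp}
\ph{t}\ph{s} = \binom{s+t}{s}\ph{s+t}.
\end{equation}
Let $a_l$ denote the digit of $p^l$ in the base $p$ expansion of $a$. We say that $a+b$ is \emph{carry free} if $p \nmid \binom{a+b}{a}$, or equivalently, if $a_l+b_l<p$ for all $l$. Fix $s,t \ge 1$ such that $s+t$ is not carry free. Then
\begin{equation}\label{eq:seq}
\F\Omega_{k+s} \xrightarrow{\ \ph{s}\ } \F\Omega_k \xrightarrow{\ \ph{t}\ } \F\Omega_{k-t}
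\end{equation}
is a complex. Our subject is its homology $H_k = \ker \ph{t}_k / \im \ph{s}_{k+s}$.

Wildon \cite{Wildon} studied the case $p=2$ and $s=t$. He determined when $H_k=0$, and his first main theorem identifies $H_k$ when $t=2$: if non-zero, it is a basic spin module or a non-split extension of such a module by itself. Our first main theorem identifies $H_k$ for every two-power $t$, and for the corresponding steps in odd characteristic. We call $s$ and $t$ \emph{complementary} if, for some $\tau \ge 0$, both are divisible by $p^\tau$ and $s+t = p^{\tau+1}$. When $p=2$ this means that $s=t=2^\tau$.

The statement needs some notation. For $0 \le m \le n$ with $m \equiv n$ mod~$2$, let $S[m]$, $Y[m]$ and $D[m]$ be the Specht, Young and simple modules labelled by the partition $(\frac{n+m}{2},\frac{n-m}{2})$. There is no module $D[0]$ when $p=2$. We set $S[m]=Y[m]=0$ if $m>n$. Given a power $q$ of $p$, we say that a module is \emph{$q$-small} if each of its composition factors is some $D[m]$ with $m \le q-2$. Suppose that $N_2 \subseteq N_1 \subseteq N$, that $N_1/N_2$ is $q$-small, and that neither $N_2$ nor $N/N_1$ has a $q$-small composition factor. We then call $N_1/N_2$ the \emph{$q$-small part} of~$N$. When it exists it is unique up to isomorphism (Lemma~\ref{lemma:smallpart}).

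Finally, we multiply disjoint sets by taking their union, and extend this product bilinearly. For $0 \le j \le k \le n/2$ put
\[ \omega_k = \prod_{c=1}^k \bigl(\{2c\}-\{2c-1\}\bigr), \qquad v_{k,j} = \omega_{k-j}\,\{2c : k-j<c\le k\}. \]

\begin{theorem}\label{thm:main}
Let $s$ and $t$ be complementary, with $q = s+t = p^{\tau+1}>2$. For $0\le k\le n$ we have
\[ H_k \cong \bigoplus_{(i,j)} \Yb[i+j], \]
where $\Yb[m]$ is the $q$-small part of $Y[m]$, and the sum is over all $(i,j)$ such that
\begin{equation}\label{eq:pairs}
0 \le i<s, \quad 0 \le j<t, \quad i-j = n-2k, \quad \text{$i+j$ is carry free}.
\end{equation}
These small parts exist, and the non-zero ones are indecomposable, self-dual and pairwise non-isomorphic. Moreover:
\begin{enumerate}
\item[(i)] If $n \le q-2$ then each summand $\Yb[m]$ is the Young module $Y[m]$.
\item[(ii)] If $n \ge q-2$ then each summand $\Yb[m]$ has simple head and simple socle, isomorphic to $D[\widehat m]$, where
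\[ \widehat m = m + 2\sum_{l<\tau}(p-1-m_l)p^l. \]
Its endomorphism algebra is $\F[z_1,\ldots,z_g]/(z_1^2,\ldots,z_g^2)$, where $g$ is the number of $l<\tau$ with $m_l \ne p-1$. Its submodule lattice, with composition factors labelled by the index $d$ of $D[d]$, is that of the Young module $Y[m]$ for $S_{n_0}$, where $n_0 \in \{q-3,q-2\}$ has the parity of $n$.
\item[(iii)] If $2k \le n$ then $H_k$ is generated by the class of $v_{k,h}$, where $h = \min(k,t-1)$.
\item[(iv)] If $-t<n-2k<s$ then the restriction of $H_k$ to $S_{n-1}$ is $H^{[n-1]}_k \oplus H^{[n-1]}_{k-1}$, where the superscript indicates the homology for $S_{n-1}$.
\end{enumerate}
\end{theorem}

The excluded case $q=2$ is the usual simplicial complex, which is exact. For $p=2$, part (iii) proves \cite[Conjecture~7.2]{Wildon}. (The hypothesis $k \le 2n$ printed there should be read as $2k\le n$.)

Our second main theorem allows all $s$ and $t$. By duality (Lemma~\ref{lemma:dual}) it is enough to treat $2k \le n$. Let
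\[ J = \{ j \ge 0 : \text{$j+s$ is carry free}\}, \qquad K_k = \bigcap_{a \notin J} \ker \ph{a}_k . \]
Then $\im \ph{s}_{k+s} \subseteq K_k \subseteq \ker\ph{t}_k$, so $Z_k = K_k/\im\ph{s}_{k+s}$ is a submodule of $H_k$.

\begin{theorem}\label{thm:gen}
Let $0 \le 2k \le n$ and put $w = n-2k$.
\begin{enumerate}
\item[(i)] The module $H_k/Z_k$ has a filtration with one factor $S[w+2j]$ for each $0 \le j \le k$ such that $p$ divides both $\binom{j}{t}$ and $\binom{j+s}{s}$.
\item[(ii)] If $w \ge s$ then $Z_k=0$. If $w<s$ then, in the Grothendieck group,
\[ Z_k = \sum_{j \in J} \bigl( S[w+2j] - S[2s-w+2j] \bigr). \]
\item[(iii)] Let $q>s$ be a power of $p$. Then $Z_k$ is $q$-small, and if $n \ge 2q-2$ it is the largest $q$-small quotient of $K_k$.
\item[(iv)] The sequence~\eqref{eq:seq} is exact if and only if both of the following hold: $w \ge s$ or $(p,s)=(2,1)$; and for each non-zero digit $s_l$ of $s$, the number $(p-s_l)p^l$ either equals $t$ or exceeds $k$.
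\end{enumerate}
\end{theorem}

Proposition~\ref{prop:Z} identifies $Z_k$ for every $n$. When $s$ and $t$ are not complementary we do not decompose $H_k$ into indecomposable summands; see Problem~\ref{prob:open}.

The sequence~\eqref{eq:seq} is \emph{split exact} if it is exact and $\ker\ph{t}_k$ is a direct summand of $\F\Omega_k$. This property is also preserved by duality, so the next theorem and Theorem~\ref{thm:gen}(iv) decide it in all cases. The second part solves \cite[Problem~7.1]{Wildon}.

\begin{theorem}\label{thm:split}
Let $0\le 2k \le n$ and put $w=n-2k$. Then $\ker\ph{t}_k$ is a direct summand of $\F\Omega_k$ if and only if
\begin{equation}\label{eq:splitcond}
p \nmid \binom{j}{t} \implies p \nmid \binom{w+j+t}{t} \qquad \text{for all $0 \le j \le k$.}
\end{equation}
In particular, let $p=2$ and $s=t$. Let $2^\sigma$ be the largest two-power dividing $t$, and let $\bar w \in \{0,\ldots,2t-1\}$ be the residue of $w$ modulo $2t$. Then~\eqref{eq:seq} is split exact if and only if one of the following holds:
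\begin{enumerate}
\item[(a)] $k<2^\sigma$ and $w \ge t$;
\item[(b)] $t$ is a two-power, and either $\bar w = t$ or $t<\bar w<3t-k$.
\end{enumerate}
\end{theorem}

We illustrate the theorems with three examples in characteristic two.

\begin{example}
If $s=t=2$ then the non-zero homology modules are $\Yb[1]=D[1]$ and $\Yb[0]$. The second has the submodule lattice of $Y^{(1,1)}=\F S_2$, so it is a non-split extension of $D[2]$ by itself. This is \cite[Theorem~1.1]{Wildon}.

Now let $s=t=4$ and $n \ge 6$. As $|n-2k|$ takes the values $0,1,2,3$, the homology is $\Yb[0]$, $\Yb[1]\oplus\Yb[3]$, $\Yb[2]$, $\Yb[3]$ respectively. The Young modules for $S_5$ and $S_6$ give the following Loewy layers; those for $S_6$ are displayed in \cite[Example~1.4]{Wildon}.
\[ \Yb[0] = \begin{matrix} D[6] \\ D[4]\oplus D[2] \\ D[6]\oplus D[6] \\ D[2]\oplus D[4] \\ D[6]\end{matrix} \qquad
\Yb[1] = \begin{matrix} D[5]\\ D[1]\\ D[5]\end{matrix} \qquad
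\Yb[2] = \begin{matrix} D[4]\\ D[6]\\ D[2]\\ D[6]\\ D[4]\end{matrix} \qquad
\Yb[3] = D[3] \]
For $n=13$ we obtain $H_8 \cong D^{(8,5)}$, as found by calculation in \cite[Example~1.6]{Wildon}.
\end{example}

\begin{example}
If $s=t=3$ then $H_k/Z_k$ has Specht factors $S[w+2j]$ for $j \equiv 1,2$ mod~$4$. When $n=6$ and $k=3$ these are $S^{(4,2)}$ and $S^{(5,1)}$, while $Z_3 \cong D^{(4,2)}$. The dimensions $9$, $5$ and $4$ add up to $\dim H_3=18$.
\end{example}

\begin{example}
The splitting for $n=13$ and $s=t=k=4$ observed in \cite[Example~1.6]{Wildon} is the case $4<5<8$ of Theorem~\ref{thm:split}(b). The same condition gives split exactness when $s=t=k=2$, $n \equiv 3$ mod $4$ and $n \ge 7$, as can be seen directly since $\binom n2$ is odd. These cases and their duals should be added to the list for $t=2$ stated without proof in \cite[\S7]{Wildon}.
\end{example}

\subsubsection*{Outline}
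In \S\ref{sec:background} we recall the connection with $\mathrm{SL}_2$ and discuss earlier work. The preliminary lemmas are in \S\ref{sec:prelim}. Theorem~\ref{thm:main} is proved in \S\ref{sec:main}; the main step is to show that homology is an \emph{exact} functor on a suitable category of $\mathrm{SL}_2$-modules. Theorems~\ref{thm:gen} and~\ref{thm:split} are proved in \S\ref{sec:gen} and \S\ref{sec:split}. In \S\ref{sec:further} we prove Wildon's two conjectures on restricted homology and state an open problem.

\section{Background}\label{sec:background}

\subsection*{Tensor space and tilting modules}
Let $G$ be the group scheme $\mathrm{SL}_2$ over $\F$. All $G$-modules are rational and finite-dimensional, and $N_w$ denotes the $w$-weight space of $N$. The natural module $V$ has a basis $x,y$ of weights $1,-1$. The unipotent element fixing $x$ and sending $y$ to $y+cx$ acts on $N$ as $\sum_a c^a e^{(a)}$. The operators $e^{(a)}$ map $N_w$ to $N_{w+2a}$ and satisfy~\eqref{eq:comp}.

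Put $M = V^{\otimes n}$, and identify a subset of $\{1,\ldots,n\}$ with the tensor having $y$ in the positions of that subset and $x$ elsewhere. Then
\[ \F\Omega_k = M_{n-2k} \qquad\text{and}\qquad \ph{a} = e^{(a)}. \]

Let $L(m)$, $\Delta(m)$ and $T(m)$ be the simple, Weyl and indecomposable tilting modules of highest weight $m$. Let $G_\tau$ be the $\tau$th Frobenius kernel and let $N^{[\tau]}$ be the $\tau$th Frobenius twist of $N$. We use the following standard facts. For (G1)--(G3) see \cite[II.2, II.3, II.E]{Jantzen}, \cite{Donkin}, \cite[\S3]{BEO} and \cite{TW}. For (G4) see \cite{dCP,Donkin,Erdmann}, and for (G5) see \cite[Ch.~4]{DonkinBook}.

\begin{enumerate}
\item[(G1)] $L(m)$ is the subspace of $\Sym^m V$ spanned by the $x^iy^j$ such that $i+j=m$ is carry free, and $e^{(a)}x^iy^j = \binom ja x^{i+a}y^{j-a}$. The $L(a)$ with $a<p^\tau$ restrict to the distinct simple $G_\tau$-modules, and for these $a$ we have $L(a+p^\tau b) \cong L(a)\otimes L(b)^{[\tau]}$. A module with all weights less than $p$ is semisimple, and $T(b)=L(b)$ for $b<p$.

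\item[(G2)] If $0 \le a<p^\tau$ then $T(2p^\tau-2-a)$ restricts to the projective cover of $L(a)$ for $G_\tau$, and for all $b \ge 0$,
\[ T(2p^\tau-2-a+p^\tau b) \cong T(2p^\tau-2-a)\otimes T(b)^{[\tau]}. \]
In particular $T(m)$ is projective over $G_\tau$ whenever $m \ge p^\tau-1$.

\item[(G3)] If $m+1=\sum_{l\le h} a_lp^l$ in base $p$, with $a_h \ne 0$, then the Weyl factors of $T(m)$ are the $\Delta(d)$ with $d+1 = a_hp^h \pm a_{h-1}p^{h-1}\pm\cdots\pm a_0$, each occurring once. The dimension of $\Hom_G(T(m),T(m'))$ is the number of common Weyl factors. For $0\le a\le p-2$, the module $T(2p-2-a)$ is uniserial with factors $L(a)$, $L(2p-2-a)$, $L(a)$.

\item[(G4)] The map from $\F S_n$ to $\cE=\End_G(M)$ is surjective. The indecomposable summands of $M$ are the $T(m)$ with $m \le n$ and $m \equiv n$ mod $2$, except for $T(0)$ when $p=2$. For each of these, the projective $\cE$-module $\Hom_G(T(m),M)$ has head $D[m]$.

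\item[(G5)] Let $m \le n \le n'$ with $m \equiv n$ mod $2$. Then $L(m)$ has a projective cover $P$ in the category of $G$-modules with all weights at most $n'$, and $\Hom_G(P,M)\cong Y[m]$. The $Y[m]$ are indecomposable, self-dual and pairwise non-isomorphic.
\end{enumerate}

For $n'=n$, (G5) is the usual construction of Young modules from the Schur algebra. Increasing $n'$ changes nothing, because the largest quotient of $P$ with weights at most $n$ is the projective cover for $n'=n$.

\subsection*{Other related work}
The homology of inclusion maps was studied by Mnukhin and Siemons \cite{MS}, by Bell, Jones and Siemons \cite{BJS}, and by Jones and Siemons \cite{JS}. The last two papers consider multistep maps, and \cite{JS} gives character and dimension formulae. We claim no novelty for the vanishing range or the Brauer character of $H_k$ in Theorem~\ref{thm:main}; the new content is the module structure. When $s+t=p$ all the summands are simple, and the decomposition is known from \cite[\S6]{BJS} and the work of Chan and Wong \cite[\S3]{CW}. This case includes the homology modules predicted by \cite[Conjectures~7.5 and~7.6]{Wildon}.

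Wilson \cite{Wilson} found the rank of every $\ph{s}$, and hence the dimension of $H_k$. Jolliffe \cite{Jolliffe} reproved the rank formula by giving a Specht filtration of $\im\ph{s}_{k+s}$ when $n \ge 2k+s$. Our Lemma~\ref{lemma:image} uses his argument, and the composition factors of $H_k$ could be deduced from his result and duality. The exactness criterion for $p=2$ and $s=t$ is \cite[Theorem~1.2]{Wildon}. Henke \cite{Henke} determined the Young summands of $\F\Omega_k$; in our notation they are the non-zero $Y[i+j]$ with $i-j=n-2k$ and $i+j$ carry free. Theorem~\ref{thm:main} therefore selects some of these summands and takes their small parts. The algebra $\End_{\F S_n}(\F\Omega_k)$, used in \S\ref{sec:split}, is studied in detail in~\cite{DEH}.

The modules $T(\widehat m)$ below give the projective objects of the higher Verlinde category $\mathrm{Ver}_q$ of Benson, Etingof and Ostrik \cite{BEO}. Newton \cite{Newton} realises $\mathrm{Ver}_q$ as a Serre quotient of the category $\cC_q$ defined in \S\ref{sec:prelim}. Lemma~\ref{lemma:proj} belongs to this known theory, and we include its short proof for completeness. We do not otherwise use Verlinde categories.

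\section{Preliminary results}\label{sec:prelim}

Write $a \preceq b$ if $a_l \le b_l$ for all $l$. By Lucas' Theorem this holds if and only if $p \nmid \binom ba$. Let
\[ I = \{j\ge 0 : t \not\preceq j\}. \]
Both $I$ and $J$ are closed downwards under $\preceq$, and $J \subseteq I$. If $a\notin I$ then $e^{(a)}$ is a non-zero multiple of $e^{(a-t)}e^{(t)}$, so on any $G$-module
\begin{equation}\label{eq:kerI}
\ker e^{(t)} = \bigcap_{a \notin I}\ker e^{(a)}.
\end{equation}
If $s$ and $t$ are complementary then $I=J=\{j : j_\tau<t_\tau\}$.

\subsubsection*{Duality}
Let $\psi^{(a)}$ send a set to the sum of its supersets with $a$ further elements. It is the transpose of $\ph{a}$, and replacing each set by its complement turns $\psi^{(a)}$ into $\ph{a}$. This gives the following lemma, as in \cite[\S3]{Wildon}.

\begin{lemma}\label{lemma:dual}
The dual of~\eqref{eq:seq} is isomorphic to
\[ \F\Omega_{n-k+t}\xrightarrow{\ \ph{t}\ }\F\Omega_{n-k}\xrightarrow{\ \ph{s}\ }\F\Omega_{n-k-s}. \]
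In particular the dual of $\im\ph{s}_{k+s}$ is isomorphic to $\im\ph{s}_{n-k}$.\qed
\end{lemma}

\subsubsection*{Specht layers}
In this subsection $2k \le n$ and $w=n-2k$. If $u$ involves only subsets of $\{2c+1,\ldots,n\}$, then
\begin{equation}\label{eq:omega}
\ph{a}(\omega_c u) = \omega_c\,\ph{a}(u), \qquad \psi^{(a)}(\omega_c u) = \omega_c\,\psi^{(a)}(u),
\end{equation}
where on the right $\psi^{(a)}$ is computed inside $\{2c+1,\ldots,n\}$. Indeed, the terms that remove or add an element of a pair $\{2i-1,2i\}$ with $i \le c$ cancel.

Put $\cF_j = \bigcap_{a>j}\ker\ph{a}_k$, so that $0=\cF_{-1}\subseteq\cF_0\subseteq\cdots\subseteq\cF_k=\F\Omega_k$. James proved that $\cF_j$ is generated by $v_{k,j}$, and that $\ph{j}$ induces an isomorphism from $\cF_j/\cF_{j-1}$ to the submodule $S[w+2j]$ of $\F\Omega_{k-j}$ generated by $\omega_{k-j}$. (See \cite[Ch.~17]{James}, or \cite[\S2]{Jolliffe} for this special case.)

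For $0 \le j \le k$, the \emph{$j$th layer} of a submodule $N$ of $\F\Omega_k$ is $\ph{j}(N\cap\cF_j)$. We call it \emph{full} if it equals $S[w+2j]$. If $N \subseteq N'$ then $N'/N$ is filtered by the quotients of the corresponding layers. In particular $N=N'$ if their layers agree.

\begin{lemma}\label{lemma:layers}
Let $\Lambda$ be a set of non-negative integers closed downwards under $\preceq$. The $j$th layer of $\bigcap_{a\notin\Lambda}\ker\ph{a}_k$ is full if $j \in \Lambda$, and zero otherwise.
\end{lemma}

\begin{proof}
If $j \notin\Lambda$ then $\ph{j}$ kills the module. For $j\in\Lambda$ it suffices to find $z \in \F\Omega_k$ such that $\ph{a}z=0$ unless $a \preceq j$, and $\ph{j}z$ is a non-zero multiple of $\omega_{k-j}$. If $j=0$ take $z=\omega_k$.

Otherwise let $j_h$ be the leading digit of $j$ and put $r=(j_h+1)p^h-1$. Then $j \le r<2j$, so there is an $r$-set $X\subseteq\{2(k-j)+1,\ldots,n\}$. Let $u_c$ be the sum of all $c$-subsets of $X$, and let $z=\omega_{k-j}u_j$. By~\eqref{eq:omega}, $\ph{a}z=0$ for $a>j$, and
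\[ \ph{a}z = \binom{r-j+a}{a}\omega_{k-j}u_{j-a} \qquad\text{for $a \le j$.} \]
Since $r-j=\sum_{l<h}(p-1-j_l)p^l$, for $a \le j$ this binomial coefficient is non-zero in $\F$ exactly when $a\preceq j$.
\end{proof}

\begin{lemma}\label{lemma:image}
If $j \in J$ and $s-w \le j\le k$ then the $j$th layer of $\im\ph{s}_{k+s}$ is full.
\end{lemma}

\begin{proof}
Since $j+s \le w+2j$, there is a $(j+s)$-set $X\subseteq\{2(k-j)+1,\ldots,n\}$. By~\eqref{eq:omega} and~\eqref{eq:comp}, the element $\ph{s}(\omega_{k-j}X)$ lies in $\cF_j$, and $\ph{j}$ sends it to $\binom{j+s}{s}\omega_{k-j}\neq0$.
\end{proof}

\subsubsection*{Small modules}
Fix a power $q$ of $p$, and say `small' for `$q$-small'.

\begin{lemma}\label{lemma:smallpart}
Any two small parts of a module $N$ are isomorphic. If $N$ is self-dual then so is its small part.
\end{lemma}

\begin{proof}
Let $N_1/N_2$ be a small part, and let $N_0$ be the least submodule such that $N/N_0$ has no small composition factor. Then $N_0\subseteq N_1$. The quotient $N_1/(N_0+N_2)$ is small and has no small composition factor, so it is zero. Hence $N_1/N_2\cong N_0/(N_0\cap N_2)$. Here $N_0\cap N_2$ is the largest submodule of $N_0$ with no small composition factor, so it depends only on $N$. The last claim follows because simple $\F S_n$-modules are self-dual.
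\end{proof}

Let $\cC_q$ be the category of $G$-modules with all weights at most $q-2$. Call a tilting module \emph{large} if it is a direct sum of modules $T(m)$ with $m \ge q-1$. Write
\[ M = M'\oplus M'' \qquad\text{with $M'\in\cC_q$ and $M''$ large,} \]
and let $\pi\in\cE$ be the projection onto $M''$. By (G4), an $\cE$-module $N$ is small if and only if $\pi N=0$, and it has no small composition factor if and only if $(1-\pi)N=0$.

If $\Phi$ is a linear functor from $G$-modules to vector spaces, then $\Phi(M)$ is an $\cE$-module and $\pi\Phi(M)=\Phi(M'')$. By (G4), its submodules and endomorphisms are the same over $\cE$ and over $\F S_n$. Applying a primitive idempotent of $\cE$ shows that, for each summand $T(m)$ of $M$,
\begin{equation}\label{eq:mult}
[\Phi(M):D[m]] = \dim\Phi(T(m)).
\end{equation}

\subsubsection*{Two properties of tilting modules}

\begin{lemma}\label{lemma:free}
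If $q>s$ and $T$ is a large tilting module, then the vectors in $T$ killed by all $e^{(a)}$ with $a\notin J$ are precisely those in $e^{(s)}T$.
\end{lemma}

\begin{proof}
Let $q=p^r$ and let $A$ be the span of the $e^{(a)}$ with $a<q$. This is the truncated polynomial algebra on the elements $E_l=e^{(p^l)}$ for $l<r$, with relations $E_l^p=0$, and $e^{(a)}$ is a non-zero multiple of $\prod_l E_l^{a_l}$. It is the distribution algebra of a unipotent subgroup of $G_r$, so $T$ is a free $A$-module by (G2). Each $E_l^{p-s_l}$ is either zero or a multiple of some $e^{(a)}$ with $a\notin J$. The common annihilator of these elements in $A$ is $\prod_l E_l^{s_l}A=e^{(s)}A$. This proves one inclusion, and the other follows from~\eqref{eq:comp}.
\end{proof}

\begin{lemma}\label{lemma:proj}
Let $q=p^{\tau+1}$ and $0\le m<(p-1)p^\tau$, and define $\widehat m$ as in Theorem~\ref{thm:main}(ii). Then $T(\widehat m)$ lies in $\cC_q$ and is the projective cover of $L(m)$ in this category.
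\end{lemma}

\begin{proof}
Write $m=a+p^\tau b$ with $0 \le a<p^\tau$ and $b\le p-2$. Then $\widehat m=2p^\tau-2-a+p^\tau b\le q-2$. By (G2), $T(\widehat m)\cong T_0\otimes L(b)^{[\tau]}$, where $T_0=T(2p^\tau-2-a)$. For $N\in\cC_q$, define a $G$-module $R(N)$ by $R(N)^{[\tau]}=\Hom_{G_\tau}(T_0,N)$.

By (G1) and (G2), the functor $R$ is exact. For $a'<p^\tau$ it sends $L(a'+p^\tau b')$ to $L(b')$ if $a'=a$, and to zero otherwise. Since $b'<p$ for every simple module in $\cC_q$, the module $R(N)$ is semisimple. Hence
\[ \dim\Hom_G(T(\widehat m),N)=\dim\Hom_G(L(b),R(N))=[N:L(m)]. \]
It follows that $\Hom_G(T(\widehat m),-)$ is exact on $\cC_q$, and that $T(\widehat m)$ has head $L(m)$.
\end{proof}

\section{Complementary steps: proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section $s$ and $t$ are complementary and $q=s+t=p^{\tau+1}>2$. For a $G$-module $N$ and an integer $w$, put
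\[ \sH_w(N) = \ker\bigl(e^{(t)}:N_w\to N_{w+2t}\bigr)\big/e^{(s)}N_{w-2s}, \]
and define $\sH'_w$ in the same way with $s$ and $t$ exchanged. Thus $H_k=\sH_{n-2k}(M)$. Since $I=J$, it follows from~\eqref{eq:kerI} and Lemma~\ref{lemma:free} that all these functors vanish on large tilting modules.

Let $\Gamma_w$ be the set of sums $i+j$, where $(i,j)$ satisfies~\eqref{eq:pairs} with $w$ in place of $n-2k$. Different pairs have different sums, and $\Gamma_w$ is empty unless $-t<w<s$. If $m=i+j\in\Gamma_w$ then $m_\tau=i_\tau+j_\tau\le s_\tau+t_\tau-2=p-2$, so Lemma~\ref{lemma:proj} applies to $m$.

\begin{lemma}\label{lemma:simple}
Let $m\le q-2$. Then $\sH_w(L(m))$ is one-dimensional if $m\in\Gamma_w$, and zero otherwise.
\end{lemma}

\begin{proof}
By (G1), $L(m)_w$ is zero unless $m=i+j$ with $i-j=w$ and $i+j$ carry free, and then it is spanned by $x^iy^j$. Since $j<q$, this vector is killed by $e^{(t)}$ if and only if $j_\tau<t_\tau$, that is, $j<t$. If it lies in the image of $e^{(s)}$ then $i\ge s$. Conversely, if $i\ge s$ then $i_\tau\ge s_\tau$, so $x^{i-s}y^{j+s}$ lies in $L(m)$ and $j+s$ is carry free. Applying $e^{(s)}$ to this monomial gives a non-zero multiple of $x^iy^j$.
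\end{proof}

\begin{proposition}\label{prop:exact}
The functor $\sH_w$ is exact on $\cC_q$. It vanishes on $\cC_q$ unless $-t<w<s$.
\end{proposition}

\begin{proof}
The space $\sH_w(N)$ is the homology at $N_w$ of the complex
\[ \cdots\xrightarrow{e^{(t)}}N_{w-2s}\xrightarrow{e^{(s)}}N_w\xrightarrow{e^{(t)}}N_{w+2t}\xrightarrow{e^{(s)}}\cdots. \]
A short exact sequence $0\to N^1\to N\to N^2\to0$ therefore gives an exact sequence
\begin{equation}\label{eq:les}
\sH'_{w-2s}(N^2)\to\sH_w(N^1)\to\sH_w(N)\to\sH_w(N^2)\to\sH'_{w+2t}(N^1).
\end{equation}
By Lemma~\ref{lemma:simple} and induction on composition length, $\sH_w$ vanishes on $\cC_q$ unless $-t<w<s$. In the same way, $\sH'_w$ vanishes on $\cC_q$ unless $-s<w<t$. If $-t<w<s$ then $w-2s<-s$ and $w+2t>t$, so both outer terms in~\eqref{eq:les} are zero.
\end{proof}

\begin{proposition}\label{prop:rep}
Let $P_w=\bigoplus_{m\in\Gamma_w}T(\widehat m)$. There is an element $\xi_w\in\sH_w(P_w)$ such that the natural map
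\[ \eta_N:\Hom_G(P_w,N)\to\sH_w(N), \qquad f\mapsto\sH_w(f)\,\xi_w, \]
is an isomorphism for every $N\in\cC_q$.
\end{proposition}

\begin{proof}
For each $m\in\Gamma_w$ the map $\sH_w(T(\widehat m))\to\sH_w(L(m))$ is surjective, by Lemma~\ref{lemma:proj} and Proposition~\ref{prop:exact}. Choose an element with non-zero image, and let $\xi_w$ be the sum of the chosen elements. By Lemma~\ref{lemma:simple}, $\eta_N$ is an isomorphism for each simple $N\in\cC_q$. Both functors are exact on $\cC_q$, so the Five Lemma and induction on length complete the proof.
\end{proof}

\subsubsection*{The decomposition}
Let $w=n-2k$, and for $m\in\Gamma_w$ put $Q_m=\Hom_G(T(\widehat m),M)$. The $\cE$-homomorphism $\eta_M$ is the direct sum of the isomorphism $\eta_{M'}$ and the map $\eta_{M''}$, whose codomain is zero. So $\eta_M$ is surjective, with kernel $\Hom_G(P_w,M'')=\bigoplus_m\pi Q_m$. In particular each $\pi Q_m$ is a submodule of $Q_m$, and
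\[ H_k\cong\bigoplus_{m\in\Gamma_w}Q_m/\pi Q_m. \]
The module $Q_m/\pi Q_m$ is killed by $\pi$ and so is small. The module $\pi Q_m$ is killed by $1-\pi$ and so has no small composition factor.

By Lemma~\ref{lemma:proj}, $Q_m/\pi Q_m$ has dimension $[M':L(m)]$, which is zero if $m>n$. Suppose that $m\le n$, and let $P$ be the projective cover of $L(m)$ in (G5), taking $n'=\max(n,q-2)$. There is a surjection $P\to T(\widehat m)$, which embeds $Q_m$ in $\Hom_G(P,M)\cong Y[m]$. Both $(1-\pi)Q_m$ and $(1-\pi)Y[m]$ have dimension $[M':L(m)]$. Hence $Y[m]/Q_m$ has no small composition factor, and $Q_m/\pi Q_m$ is the small part $\Yb[m]$. It is self-dual by (G5) and Lemma~\ref{lemma:smallpart}.

\subsubsection*{The summands: parts (i) and (ii)}
If $n\le q-2$ then $Y[m]$ is small, so $\Yb[m]=Y[m]$. By (G5) the non-zero summands are indecomposable and pairwise non-isomorphic.

Now suppose that $n\ge q-2$. We have $\widehat m\le q-2$ and $\widehat m\equiv n$ mod~$2$, and if $p=2$ then $\widehat m\ge 2^\tau-1>0$. So $T(\widehat m)$ is a summand of $M'$, and $Q_m$ has simple head $D[\widehat m]$ by (G4). Its non-zero quotient $\Yb[m]$ has the same head, and by self-duality it has socle $D[\widehat m]$. The map $m\mapsto\widehat m$ is injective, so again the summands are indecomposable and pairwise non-isomorphic.

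Identify $\Yb[m]$ with $\Hom_G(T(\widehat m),M')$. An element $f\in\cE$ then acts as $(1-\pi)f(1-\pi)$, and these elements exhaust $\cE'=\End_G(M')$. Thus $\Yb[m]$ has the same submodules and endomorphisms as the indecomposable projective $\cE'$-module belonging to $T(\widehat m)$. By (G4), $M'$ and $V^{\otimes n_0}$ have the same indecomposable summands, up to multiplicity. Their endomorphism algebras are therefore Morita equivalent, by an equivalence matching the projective modules belonging to each $T(d)$. With part (i) for $n_0$, this proves the claim about the submodule lattice.

The endomorphism algebra of $\Yb[m]$ is opposite to $\End_G(T(\widehat m))$. By (G2),
\[ T(\widehat m)\cong\Bigl(\bigotimes_{l<\tau}T(2p-2-m_l)^{[l]}\Bigr)\otimes L(m_\tau)^{[\tau]}. \]
By (G3), each of the $g$ factors with $l<\tau$ and $m_l\ne p-1$ has a non-zero endomorphism of square zero. These endomorphisms generate a subalgebra isomorphic to $\F[z_1,\ldots,z_g]/(z_1^2,\ldots,z_g^2)$. On the other hand
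\[ \widehat m+1=(m_\tau+1)p^\tau+\sum_{l<\tau}(p-1-m_l)p^l, \]
so $\dim\End_G(T(\widehat m))=2^g$ by (G3). The subalgebra is therefore the whole algebra.

\subsubsection*{The generator: part (iii)}
Since $h<t$, we have $\cF_h+\im\ph{s}_{k+s}\subseteq\ker\ph{t}_k$. By~\eqref{eq:kerI} and Lemma~\ref{lemma:layers}, the $j$th layer of the right-hand side is non-zero only if $j_\tau<t_\tau$. Take such a $j\le k$. If $j\le h$ then the $j$th layer of $\cF_h$ is full. Otherwise $j\ge t$, which forces $j\ge q>s$, and the $j$th layer of the image is full by Lemma~\ref{lemma:image}. The two sides are therefore equal. Since $v_{k,h}$ generates $\cF_h$, its class generates $H_k$.

\subsubsection*{Restriction: part (iv)}
Let $-t<w<s$ and let $N$ be a tilting module. The subspace $N\otimes x$ of $N\otimes V$ is stable under the $e^{(a)}$. Both it and the quotient are copies of $N$, with weights shifted by $1$ and $-1$ respectively. As in~\eqref{eq:les} we obtain a sequence
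\begin{equation}\label{eq:branch}
0\to\sH_{w-1}(N)\to\sH_w(N\otimes V)\to\sH_{w+1}(N)\to0,
\end{equation}
natural in $N$. It is exact because the neighbouring terms $\sH'_{w-2s+1}(N)$ and $\sH'_{w+2t-1}(N)$ vanish, since $w-2s+1\le-s$ and $w+2t-1\ge t$. In particular $\sH_w(N\otimes V)=0$ when $N$ is large.

Taking $N=P_{w+1}$, lift $\xi_{w+1}$ to $\zeta\in\sH_w(P_{w+1}\otimes V)$. Now take $N=V^{\otimes(n-1)}$ and consider the $\F S_{n-1}$-homomorphism
\[ \Hom_G(P_{w+1},N)\to\sH_w(N\otimes V), \qquad f\mapsto\sH_w(f\otimes1)\,\zeta. \]
It lifts the surjection $\eta_N$ onto $\sH_{w+1}(N)$. It also kills $\ker\eta_N$, which consists of the maps into the large summand of $N$. So it induces a splitting of~\eqref{eq:branch}. The three terms of that sequence are $H_k^{[n-1]}$, $H_k$ and $H_{k-1}^{[n-1]}$, and the proof of Theorem~\ref{thm:main} is complete.

\medskip
The proof also gives the composition multiplicities. By~\eqref{eq:mult}, the multiplicity of a small $D[d]$ in $\Yb[m]$ is the number of Weyl factors common to $T(\widehat m)$ and $T(d)$, which can be read off from (G3).

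\section{Proof of Theorem~\ref{thm:gen}}\label{sec:gen}

We return to general $s$ and $t$, with $w=n-2k\ge0$.

\subsection{The filtration: parts (i) and (ii)}
By~\eqref{eq:kerI} and Lemma~\ref{lemma:layers}, the layers of $\ker\ph{t}_k$ are full for $j\in I$ and zero otherwise. The layers of $K_k$ are full for $j\in J$ and zero otherwise. Hence $H_k/Z_k\cong\ker\ph{t}_k/K_k$ is filtered by the $S[w+2j]$ with $j\in I\setminus J$ and $j\le k$. This is (i).

If $w\ge s$ then Lemma~\ref{lemma:image} shows that $\im\ph{s}_{k+s}$ has the same layers as $K_k$, so $Z_k=0$. Suppose that $w<s$. Put $k'=n-k-s$, so that $n-2k'=2s-w>s$. The case just proved gives $\im\ph{s}_{n-k}=K_{k'}$, where both sides are zero if $k'<0$. By Lemma~\ref{lemma:dual} there is an exact sequence
\[ 0\to K_{k'}^\star\to K_k\to Z_k\to0. \]
A module and its dual have the same composition factors, so the layers of $K_k$ and $K_{k'}$ give the formula in (ii).

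\subsection{The submodule $Z_k$: part (iii)}
Let $q>s$ be a power of $p$. For a $G$-module $N$, let $\sK(N)$ be the space of vectors in $N_w$ killed by all $e^{(a)}$ with $a\notin J$. Then $K_k=\sK(M)$. By Lemma~\ref{lemma:free}, the functor $N\mapsto\sK(N)/e^{(s)}N_{w-2s}$ vanishes on large tilting modules. Hence $Z_k$ is small.

Apply Lemma~\ref{lemma:proj} with $pq$ in place of $q$. For $m\le q-2$, it shows that $T(2q-2-m)$ is the projective cover of $L(m)$ in $\cC_{pq}$. Consequently there is a surjection of $G$-modules
\begin{equation}\label{eq:cover}
T\to M',
\end{equation}
where $T$ is a direct sum of modules $T(d)$ with $q\le d\le2q-2$ and $d\equiv n$ mod~$2$.

If $n\ge2q-2$ then every such $T(d)$ is a summand of $M''$, so $M=\cE M''$. Therefore
\[ \im\ph{s}_{k+s}=\cE\,e^{(s)}M''_{w-2s}\subseteq\cE\pi K_k. \]
The right-hand side maps to zero in every small quotient of $K_k$. This proves (iii).

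The same surjection identifies $Z_k$ with no assumption on $n$.

\begin{proposition}\label{prop:Z}
Let $q>s$ be a power of $p$ and put $b=q-1-s$. Then $Z_k$ is isomorphic to the quotient of
\[ \Hom_G\bigl(L(b)\otimes\Delta(b+w),\,V^{\otimes n}\bigr) \]
by the submodule of maps that factor through a large tilting module.
\end{proposition}

\begin{proof}
Put $X=L(b)\otimes\Delta(b+w)$. By the universal property of Weyl modules, $\Hom_G(X,N)$ is the space of linear maps $L(b)\to N$ that raise weights by $b+w$ and commute with all the $e^{(a)}$. By (G1), such a map is determined by the image of $y^b$, which may be any vector in $N_w$ killed by the $e^{(a)}$ with $a\not\preceq b$. Moreover $a\preceq b$ if and only if $a\in J$ and $a<q$. So $\Hom_G(X,N)$ is naturally a subspace of $\sK(N)$. Equality holds when all weights of $N$ are at most $2q-2$, since $e^{(a)}N_w=0$ for $a\ge q$ in that case.

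We obtain a homomorphism $\Hom_G(X,M)\to Z_k$. It is surjective, because $Z_k=\sK(M')/e^{(s)}M'_{w-2s}$ and $\sK(M')=\Hom_G(X,M')$. By Lemma~\ref{lemma:free} it kills every map that factors through a large tilting module. Its kernel is $\Hom_G(X,M'')\oplus e^{(s)}M'_{w-2s}$, so it remains to consider an element $e^{(s)}v$ with $v\in M'_{w-2s}$. Lift $v$ along~\eqref{eq:cover} to $v'\in T_{w-2s}$. Then $e^{(s)}v'\in\sK(T)=\Hom_G(X,T)$, so the map corresponding to $e^{(s)}v$ factors through the large module $T$.
\end{proof}

\subsection{Exactness: part (iv)}
We first show that $Z_k=0$ if and only if $w\ge s$ or $(p,s)=(2,1)$. If $w\ge s$ then $Z_k=0$ by (ii). If $(p,s)=(2,1)$ then $Z_k$ is $2$-small by (iii), and so is zero.

Suppose that neither holds. In the formula in (ii), the subtracted terms have only composition factors $D[m]$ with $m\ge2s-w$. It therefore suffices to find a composition factor $D[m]$ of $S[w]$ with $m<2s-w$. We may take $m=w$ unless $p=2$ and $w=0$. In that case $s\ge2$ and we take $m=2$. Indeed, $S[0]=\cF_0$ consists of the vectors in $M_0$ killed by all $e^{(a)}$ with $a\ge1$. The module $T(2)=V\otimes V$ contains such a vector, namely $x\otimes y-y\otimes x$, so $D[2]$ is a composition factor by~\eqref{eq:mult}.

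By (i), $H_k=Z_k$ if and only if $I\setminus J$ has no element $j\le k$. Now $j\notin J$ if and only if $(p-s_l)p^l\preceq j$ for some $l$ with $s_l\neq0$. Since $I$ is closed downwards, the condition is that none of these numbers $(p-s_l)p^l$ both lies in $I$ and is at most $k$. Such a number lies outside $I$ exactly when $t\preceq(p-s_l)p^l$. As $s+t$ is not carry free, this happens exactly when $t=(p-s_l)p^l$. This completes the proof of Theorem~\ref{thm:gen}.

\section{Split exactness}\label{sec:split}

We now prove Theorem~\ref{thm:split}. Let $w=n-2k\ge0$ and define $\theta_a=\psi^{(a)}\ph{a}\in\End_{\F S_n}(\F\Omega_k)$. The matrix entry of $\theta_a$ at $(X,Y)$ is $\binom{|X\cap Y|}{k-a}$. Hence $\theta_0,\ldots,\theta_k$ are related by a unitriangular matrix to the basis of the endomorphism algebra given by the orbits of $S_n$ on $\Omega_k\times\Omega_k$. So they also form a basis.

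\begin{lemma}\label{lemma:eigen}
The map $\theta_a$ preserves each $\cF_j$, and acts on $\cF_j/\cF_{j-1}$ as the scalar
\[ \lambda_a(j)=\binom ja\binom{w+j+a}{a}. \]
\end{lemma}

\begin{proof}
Write $v_{k,j}=\omega_{k-j}X$. By~\eqref{eq:omega}, $\theta_av_{k,j}=\omega_{k-j}u$, where $u$ is obtained from $X$ by removing $a$ points in all possible ways and then adding $a$ points in all possible ways, inside a set of size $w+2j$. The coefficients of $u$ sum to $\lambda_a(j)$. So $\theta_av_{k,j}\in\cF_j$ and $\ph{j}\theta_av_{k,j}=\lambda_a(j)\ph{j}v_{k,j}$. The lemma follows because $v_{k,j}$ generates $\cF_j$.
\end{proof}

\begin{lemma}\label{lemma:flip}
Let $0\le j\le k$ and put $i=w+j$. Suppose that $d=i_l+j_l-(p-1)$ is positive for some $l$, and put $j^*=j-dp^l$. Then $0\le j^*<j$, and $\lambda_a(j^*)=\lambda_a(j)$ in $\F$ for all $a$.
\end{lemma}

\begin{proof}
Passing from $(i,j)$ to $(w+j^*,j^*)$ replaces the digits $(i_l,j_l)$ by $(p-1-j_l,\,p-1-i_l)$ and changes no other digit. In particular $j^*\ge0$. In $\F$ we have
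\[ \lambda_a(j)=\prod_c\binom{j_c}{a_c}\binom{i_c+a_c}{a_c}. \]
This is Lucas' Theorem if $i+a$ is carry free, and otherwise both sides are zero. For $a_l<p$, the polynomial identity $\binom{-1-z}{a_l}=(-1)^{a_l}\binom{z+a_l}{a_l}$ holds over $\F$. Applying it twice shows that the factor with $c=l$ is unchanged.
\end{proof}

\subsubsection*{Sufficiency of~\eqref{eq:splitcond}}
If~\eqref{eq:splitcond} holds then, for $j\le k$, we have $\lambda_t(j)=0$ exactly when $j\in I$. By Lemmas~\ref{lemma:layers} and~\ref{lemma:eigen}, the generalized kernel of $\theta_t$ has the same dimension as $\ker\ph{t}_k$. It contains $\ker\ph{t}_k$, so the two are equal. By Fitting's Lemma it is a direct summand.

\subsubsection*{Necessity of~\eqref{eq:splitcond}}
Let $\rho$ be an idempotent endomorphism of $\F\Omega_k$ with kernel $\ker\ph{t}_k$. Since $\rho$ is a linear combination of the $\theta_a$, it acts on $\cF_j/\cF_{j-1}$ by a scalar $\rho(j)\in\{0,1\}$. If $j\in I$ then the $j$th layer of $\ker\rho$ is full, so $\rho(j)=0$. If $j\notin I$ then this layer is zero, so $(1-\rho)\cF_j\subseteq\ker\rho\cap\cF_j\subseteq\cF_{j-1}$ and $\rho(j)=1$.

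Suppose that~\eqref{eq:splitcond} fails at $j$, and put $i=w+j$. Then $t\preceq j$, and $i_l+t_l\ge p$ for some $l$. Since $j_l\ge t_l$, Lemma~\ref{lemma:flip} applies to this $l$ and gives $\rho(j^*)=\rho(j)=1$. But $j^*_l=p-1-i_l<t_l$, so $j^*\in I$ and $\rho(j^*)=0$. This is a contradiction.

\subsubsection*{Characteristic two}
Let $p=2$ and $s=t$. Note that (b) implies $w\ge t$. If $k<2^\sigma$ then $\ph{t}_k=0$, so~\eqref{eq:seq} is split exact if and only if it is exact. By Theorem~\ref{thm:gen}(iv) this holds if and only if $w\ge t$. (When $t=1$ we have $k=0$ and $w=n\ge1$.)

Now suppose that $k\ge2^\sigma$. By Theorem~\ref{thm:gen}(iv), exactness forces $t=2^\sigma$. Condition~\eqref{eq:splitcond} then says that $(w+j)_\sigma=0$ whenever $j\le k$ and $j_\sigma=1$. Reducing modulo $2t$, this becomes
\[ 2t\le\bar w+j<3t \qquad\text{for all $j$ with $t\le j\le\min(k,2t-1)$,} \]
which is equivalent to (b). Conversely (b) gives exactness, by Theorem~\ref{thm:gen}(iv). This completes the proof of Theorem~\ref{thm:split}.

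\section{Further directions}\label{sec:further}

\subsubsection*{Restricted homology}
The multistep maps commute, so each acts on the kernel of any other. The following result is \cite[Conjectures~7.3 and~7.4]{Wildon}.

\begin{proposition}
Let $p=2$.
\begin{enumerate}
\item[(i)] The homology of $\ker\ph{1}_{k+2}\xrightarrow{\ph{2}}\ker\ph{1}_k\xrightarrow{\ph{2}}\ker\ph{1}_{k-2}$ is $D[1]$ if $n-2k=1$, is $D[2]$ if $n-2k\in\{0,2\}$, and is zero otherwise.
\item[(ii)] The homology of $\ker\ph{2}_{k+1}\xrightarrow{\ph{1}}\ker\ph{2}_k\xrightarrow{\ph{1}}\ker\ph{2}_{k-1}$ is $D[2]$ if $n=2k$, and is zero otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Each homology module is the value at $M$ of a linear functor, so by~\eqref{eq:mult} it suffices to evaluate the functors on the $T(m)$ with $m\ge1$. For $m\ge3$, the module $T(m)$ is free over $\F[E_0,E_1]/(E_0^2,E_1^2)$, as in the proof of Lemma~\ref{lemma:free}. On a free module each generator has zero homology on the kernel of the other. It remains to consider $T(1)=V$ and $T(2)=V\otimes V$.

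The kernels of $e^{(1)}$ on these modules are $\langle x\rangle$ and $\langle x\otimes x,\ x\otimes y+y\otimes x\rangle$, and $e^{(2)}$ is zero on both. This gives (i). The kernels of $e^{(2)}$ are $V$ and $\langle x\otimes x,\ x\otimes y,\ y\otimes x\rangle$. The homology of $e^{(1)}$ is zero on the first, and is one-dimensional of weight zero on the second. This gives (ii).
\end{proof}

\subsubsection*{Non-complementary steps}
Theorem~\ref{thm:gen} and Proposition~\ref{prop:Z} give the factors of a filtration of $H_k$, but not the extensions between them. We have not solved the following problem.

\begin{problem}\label{prob:open}
Determine the indecomposable direct summands of $H_k$ when $s$ and $t$ are not complementary.
\end{problem}

\end{document}
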